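\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\vf}{\varphi}
\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\cP}{\mathscr P}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cG}{\mathscr G}
\newcommand{\df}[1]{\medskip\noindent{\sc #1:}}
\newcommand{\stp}[1]{\medskip\noindent{\em #1.}}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Id}{Id}

\title[A short construction of symbolic dynamics]{A short construction of symbolic dynamics for flows with positive speed}
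\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Lima and Sarig that a hyperbolic
measure of a $C^{1+\beta}$ flow without fixed points on a closed three dimensional manifold
is coded by a topological Markov flow. The proof uses no Pesin charts, invariant manifolds,
inverse theorem or Bowen--Sina\u{\i} refinement. It works in every dimension, and the coding
is injective on the regular part of the Markov flow.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Lima and Sarig \cite{LS}, which provides
symbolic dynamics for three dimensional flows with positive entropy and {\em positive speed}
(the generating vector field does not vanish).

Uniformly hyperbolic flows were coded by Ratner \cite{Rat} and Bowen \cite{Bow}. The result of
\cite{LS} needs no uniformity, and it has since been extended in three directions:
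\begin{enumerate}[(1)]
\item {\em Many measures at once\/:} one coding serves all measures whose transverse exponents are
bounded away from zero by a given constant \cite{BCL}.
\item {\em Higher dimension\/:} see \cite{LMN} and the references there.
\item {\em Flows with fixed points\/:} see \cite{LL,BCLLY}.
\end{enumerate}
All these works follow the scheme that Sarig introduced for surface diffeomorphisms \cite{S13}.
We take a different route.

A typical consequence of the coding is the following, where $\Per(T)$ is the number of
closed orbits of least period at most $T$.

\begin{thm}[\cite{LS}]\label{ThmOrbits}
Let $\vf$ be a $C^\infty$ flow with positive speed and topological entropy $h>0$ on a closed three
dimensional manifold. Then $\liminf_{T\to\infty}Te^{-hT}\Per(T)>0$.
\end{thm}

To state the main theorem we recall the symbolic models. Let $\cG$ be a countable directed graph
in which every vertex has an ingoing and an outgoing edge.

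\df{Topological Markov shift} This is the set $\Sigma$ of paths $\un v=(v_k)_{k\in\Z}$ on $\cG$,
with the left shift $\sigma$ and the metric $d(\un v,\un w):=\exp[-\min\{|k|:v_k\neq w_k\}]$.

\df{Topological Markov flow} Let $r:\Sigma\to\R^+$ be bounded away from zero and infinity. The flow
$\sigma_r$ on $\Sigma_r:=\{(\un v,t):0\leq t<r(\un v)\}$ moves $t$ at unit speed, and jumps to
$(\sigma\un v,0)$ when $t$ reaches $r(\un v)$. We give $\Sigma_r$ the Bowen--Walters metric
\cite{BW}, whose definition is recalled in the appendix.

\df{Regular parts} $\Sigma^\#$ consists of the paths for which both $(v_k)_{k>0}$ and $(v_k)_{k<0}$
have a constant subsequence, and $\Sigma_r^\#:=\{(\un v,t)\in\Sigma_r:\un v\in\Sigma^\#\}$.

\medskip
Let $\vf$ be the flow of a nowhere vanishing $C^{1+\beta}$ vector field $X$ $(0<\beta<1)$ on a closed
$C^\infty$ Riemannian manifold $M$, and let $\mu$ be an invariant Borel probability measure.

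\begin{thm}\label{ThmErgodic}
Suppose $\dim M=3$ and $\mu$ is ergodic with positive entropy. Then there are a topological Markov
flow $\sigma_r:\Sigma_r\to\Sigma_r$ and a map $\pi_r:\Sigma_r\to M$ such that:
\begin{enumerate}[$(1)$]
\item $r$ is H\"older continuous, and $0<\inf r\leq\sup r<\infty$.
\item $\pi_r$ is H\"older continuous for the Bowen--Walters metric.
\item $\pi_r\circ\sigma_r^t=\vf^t\circ\pi_r$ for every $t\in\R$.
\item $\mu(\pi_r[\Sigma_r^\#])=1$.
\item $\pi_r$ is injective on $\Sigma_r^\#$.
\item Every vertex of $\cG$ has finite ingoing and outgoing degree.
\end{enumerate}
\end{thm}

In place of (5), the theorem in \cite{LS} makes two assertions. First, if $x_k=v$ for infinitely many
$k<0$ and $x_k=w$ for infinitely many $k>0$, then $\pi_r(\un x,t)$ has at most $N(v,w)<\infty$
pre-images in $\Sigma_r^\#$. Second, the number of pre-images in $\Sigma_r^\#$ is almost everywhere
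equal to a constant $N$. By (4) and (5), both hold with $N(v,w)=N=1$.

As in \cite{LS}, there is a version for non-ergodic measures.

\df{Hyperbolic measures} Let $\chi_0>0$. The measure $\mu$ is {\em $\chi_0$--hyperbolic} if at almost every
point the Lyapunov exponent zero, which is the exponent of $X$, has multiplicity one, and all other
exponents lie outside $[-\chi_0,\chi_0]$.

\begin{thm}\label{ThmMain}
Let $M$ have any dimension, and let $\mu$ be $\chi_0$--hyperbolic for some $\chi_0>0$, not necessarily
ergodic. Then all the conclusions of Theorem \ref{ThmErgodic} hold.
\end{thm}

Ruelle's inequality \cite{Rue}, applied to $\vf^1$ and $\vf^{-1}$, shows that an ergodic measure of
positive entropy has a positive and a negative exponent. So Theorem \ref{ThmMain} implies
Theorem \ref{ThmErgodic}, and it contains Theorems 1.2 and 1.3 of \cite{LS}. As in \cite{LS}, the coding
depends on $\mu$. We do not recover the simultaneous codings of \cite{BCL,LMN,LL,BCLLY}.

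Sarig's scheme builds Pesin charts, selects countably many of them, and shadows sequences of charts by
graph transforms. The resulting coding is usually infinite-to-one. An ``inverse theorem'' then compares
the different codes of one orbit. This makes the Bowen--Sina\u{\i} refinement possible, and a last
argument bounds the fibres.

Our proof replaces these steps by two observations. The first is that shadowing can be made {\em exact}.
We use nested finite partitions $\cQ_m$, built from a randomly translated dyadic grid, and keep the
cells of $\cQ_m$ which meet the $m$-th Pesin block. A single Lipschitz estimate shows that a chain of
such cells, with slowly varying $m$, is followed by an orbit passing through {\em those very cells}.
The second is that the chains followed by a given orbit are closed under taking the pointwise minimum of
$m$. So the orbit has a {\em lowest} chain. Since the partitions are nested, being lowest can be
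checked on finite words, and these words are the vertices of $\cG$.

Several ingredients are borrowed. Adapting a section to $\mu$ by the choice of a parameter is the idea
of \cite{LS}, following \cite{LeS}. Pseudo-orbits in Pesin blocks of slowly varying index appear in
Katok's shadowing lemma \cite{KM}. Inverting the linearized orbit equation is a classical approach to
hyperbolicity and shadowing \cite{Mat,ChLP}, and it was used in the non-uniform setting in \cite{DS}.
The partitions $\cQ_m$ form a puzzle of the kind studied in \cite{Bu10}. The lowest chain plays the role
of the maximal choice of chart sizes in \cite{S13}. Our ``tight words'' are relatives of synchronizing and magic
words \cite{LM}, which Buzzi \cite{Bu20} used to derive injective codings from the finite-to-one codings of
diffeomorphisms. For other constructions of non-uniform Markov structures, see \cite{BSC,KT} for
systems with singularities and \cite{CLP} for surface diffeomorphisms.

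Part 1 constructs the section and proves the Lipschitz estimate. Part 2 proves Theorem \ref{ThmMain}.
The deepest result used in these two parts is the Oseledets theorem. Part 3 deduces
Theorem \ref{ThmOrbits}. Three routine lemmas are proved in the appendix.

\subsection*{Standing assumptions}
$M,X,\vf,\mu,\chi_0$ are as in Theorem \ref{ThmMain}, and $\dim M=D+1\geq2$. The map
$(t,p)\mapsto\vf^t(p)$ is $C^{1+\beta}$ on bounded time intervals. For $J\subset\R$ we write
$\vf^J(A):=\bigcup_{t\in J}\vf^t(A)$. We use the supremum norm $|\cdot|$ on $\R^D$ and on products of
copies of $\R^D$. Thus the closed ball $B(x,\delta)\subset\R^D$ is a cube.

\part{The Poincar\'e section}

\section{Poincar\'e sections and grids}

\subsection*{Basic constructions}
Let $c_j:=(10j,0,\ldots,0)\in\R^D$. The next two lemmas are proved in the appendix.

\begin{lem}\label{LemSection}
For some finite union $\wt\Lambda=\bigcup_j B(c_j,4)$ there is a $C^{1+\beta}$ embedding
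$\wt\Lambda\to M$, transverse to $X$, such that every orbit visits the image of $\bigcup_jB(c_j,1)$
in every open time interval of length one.
\end{lem}

We identify $\wt\Lambda$ with its image, and measure distances on it in $\R^D$. The inclusion into $M$ is
Lipschitz. By compactness and transversality, there is $t_0\in(0,1]$ such that distinct visits of an
orbit to $\wt\Lambda$ are at least $t_0$ apart in time.

\df{The section} For a parameter $\omega\in[0,1]^D$, to be fixed in Lemma \ref{LemAdapted}, let
$$
\Lambda:=\textstyle\bigcup_j B(c_j+\omega,2).
$$
This set contains the cubes $B(c_j,1)$ and lies in the interior of $\wt\Lambda$. Let
$R:\Lambda\to[t_0,1]$ be the first return time, and $f(x):=\vf^{R(x)}(x)$ the Poincar\'e map. It is a Borel
bijection of $\Lambda$.

\df{Induced measure} The map $(x,t)\mapsto\vf^t(x)$ is a bijection from
$\{(x,t):x\in\Lambda,\ 0\leq t<R(x)\}$ onto $M$. In these coordinates $\mu=\nu\times dt$, where $\nu$ is a
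finite $f$--invariant measure on $\Lambda$.

\begin{lem}\label{LemRegular}
There is $\mathfrak C>1$ with the following property. Let $x\in\Lambda$ and $0<\delta\leq1$, and suppose
that all points of $\wt\Lambda\cap\vf^{[-2,2]}(x)$ are at distance more than $\delta$ from $\partial\Lambda$.
Then the ball $B(x,\delta/\mathfrak C)$ is {\em regular\/:} it lies in $\Lambda$, the maps $f,R$ are $C^1$ on it,
and $\|dR\|$, $\|df\|$, $\|(df)^{-1}\|$ and the $\beta$--H\"older constant of $df$ are at most
$\mathfrak C$ there.
\end{lem}

\subsection*{Adapted grids}
Fix the following numbers, which do not depend on $\omega$:
$$
\chi:=\chi_0t_0,\qquad \epsilon:=\tfrac1{10}\min\{\beta,\chi\},\qquad \theta:=2^{-\epsilon},\qquad
n(m):=\lfloor\epsilon m\rfloor\quad(m\geq0).
$$
We write $n$ for $n(m)$ when $m$ is clear. Since $\beta(m-n)\geq\beta m/2\geq5\epsilon m\geq5n$ and
$\chi\geq10\epsilon$,
\begin{equation}\label{EqConstants}
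\theta^{\beta(m-n)}\leq\theta^{5n}\quad\text{and}\quad e^{-\chi n}\leq\theta^{5n}.
\end{equation}

\df{Grids} $\cP_m$ is the partition of $\R^D$ into the cubes $\omega+2^{-n}(j+[0,1)^D)$, $j\in\Z^D$.
We write $\cP_m(x)$ for the cube containing $x$, and $\partial\cP_m$ for the union of all faces.

\medskip
The cubes of $\cP_m$ have side between $\theta^m$ and $2\theta^m$, the partition $\cP_{m+1}$ refines $\cP_m$,
and $\partial\Lambda\subset\partial\cP_0$. Let
$$
\mathfrak S_m:=\{u\in\wt\Lambda:\ \dist(u,\partial\cP_0)\leq\theta^n\ \text{ or }\
\dist(u,\partial\cP_m)\leq\theta^{m+n}\}.
$$

\begin{lem}\label{LemAdapted}
There is $\omega$ such that, for $\mu$--a.e.\ $p$, the segment $\vf^{[-3m,3m]}(p)$ misses $\mathfrak S_m$
for all large $m$.
\end{lem}

\begin{proof}
Choose $\omega$ uniformly in $[0,1]^D$. A given point of $\wt\Lambda$ belongs to $\mathfrak S_m$ with
probability at most $4D\theta^n$. For fixed $p$, the set $\wt\Lambda\cap\vf^{[-3m,3m]}(p)$ does not depend on
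$\omega$ and has at most $1+6m/t_0$ points. Since $\sum_m m\theta^{n(m)}<\infty$, the Borel--Cantelli lemma
gives the conclusion for this $p$ and a.e.\ $\omega$. Now apply Fubini's theorem.
\end{proof}

We fix such an $\omega$ from now on.

\section{Green functions for the Poincar\'e map}

\subsection*{Non-uniform hyperbolicity}
By Lemmas \ref{LemRegular} and \ref{LemAdapted}, $\nu$--a.e.\ point is the centre of a regular ball. So $df$ is
an a.e.\ defined cocycle of $D\times D$ matrices, which is bounded and has bounded inverse. Hyperbolicity
will be used only through the next lemma.

\begin{lem}\label{LemGreen}
For all $x$ in an invariant set $\Lambda^*$ of full $\nu$--measure there are matrices $G_i(x)$, $i\in\Z$, such that
\begin{equation}\label{EqGreen}
G_i(x)-G_{i+1}(x)\,df_{f^i(x)}=\begin{cases}\Id&i=0,\\ 0&i\neq0,\end{cases}
\end{equation}
$H(x):=\sup_i e^{\chi|i|}\|G_i(x)\|$ is finite, and $\frac1k\log H(f^k(x))\to0$ as $k\to\pm\infty$.
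\end{lem}

\begin{proof}
We have $f^k(x)=\vf^t(x)$ for a time $t$ with the sign of $k$ and $|t|\geq t_0|k|$, and $df^k_x$ agrees with
$d\vf^t_x$ modulo $X$. The projections $T_x\Lambda\to T_xM/\R X_x$ are uniformly bi-Lipschitz, and the
exponents of $d\vf^t$ on $TM/\R X$ are the non-zero exponents of $\mu$. Hence $df$ has no exponent in
$[-\chi,\chi]$.

The Oseledets theorem (see \cite{BP}) now gives a measurable invariant splitting $\R^D=E^s_x\oplus E^u_x$
almost everywhere, with
$$
\lim_{k\to\infty}\tfrac1k\log\|(df_x^{-k}|_{E^s_x})^{-1}\|<-\chi,\qquad
\lim_{k\to\infty}\tfrac1k\log\|(df_x^{k}|_{E^u_x})^{-1}\|<-\chi,
$$
whose projections $\Pi^s_x,\Pi^u_x$ grow subexponentially along orbits. Let
$$
G_i(x):=\Pi^s_x\,(df^i_x)^{-1}\quad(i\leq0),\qquad G_i(x):=-\Pi^u_x\,(df^i_x)^{-1}\quad(i\geq1).
$$
Then (\ref{EqGreen}) follows from the chain rule and $\Pi^s_x+\Pi^u_x=\Id$, and it implies $H>0$. By
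invariance, $\Pi^s_x(df^i_x)^{-1}=(df^i_x|_{E^s_x})^{-1}\Pi^s_{f^i(x)}$, and likewise for $\Pi^u$. So
$H<\infty$.

Finally, $G_i(f(x))=df_x\,G_i(x)\,(df_{f^i(x)})^{-1}$, so $|\log H\circ f-\log H|\leq2\log\mathfrak C$.
By Birkhoff's theorem, $\frac1k\log H(f^k(x))$ converges a.e.\ as $k\to+\infty$ and as $k\to-\infty$. By
Poincar\'e recurrence, both limits are zero.
\end{proof}

\df{Pesin blocks} $K_m$ is the set of $y\in\Lambda^*$ such that, with $n=n(m)$:
\begin{enumerate}[(K1)]
\item The balls $B(f^i(y),2\theta^{m-n})$, $|i|\leq n$, are regular.
\item $B(y,\theta^{m+n})\subset\cP_m(y)$.
\item $H(y)\leq\theta^{-n}$.
\end{enumerate}

\begin{lem}\label{LemBlocks}
For $\nu$--a.e.\ $x$ and all large $m$, we have $f^k(x)\in K_m$ for every $|k|\leq m$.
\end{lem}

\begin{proof}
For $\nu$--a.e.\ $x$, Lemma \ref{LemAdapted} applies to some $p\in\vf^{[0,1]}(x)$. So
$\vf^{[-2m,2m]}(x)$ misses $\mathfrak S_m$ for large $m$. This gives (K2). It also gives (K1), by
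Lemma \ref{LemRegular} with $\delta=\theta^n$, because $m+n+2\leq2m$ and
$2\theta^{m-n}\leq\theta^n/\mathfrak C$ for large $m$. Condition (K3) follows from Lemma \ref{LemGreen},
since $\theta^{-n}$ grows exponentially in $m$.
\end{proof}

\subsection*{The Lipschitz estimate}
Let $y\in K_m$. For $w=(w_i)_{|i|\leq n}$ in the product $\prod_{|i|\leq n}B(f^i(y),2\theta^{m-n})$, define
$$
\Phi_{m,y}(w):=w_0-\sum_{i=1-n}^{n}G_i(y)\bigl(w_i-f(w_{i-1})\bigr).
$$
If $w$ is a piece of an orbit, then $\Phi_{m,y}(w)=w_0$. On the other hand, $\Phi_{m,y}$ is almost constant:

\begin{prop}\label{PropLip}
There is $m_*$ such that for all $m\geq m_*$ and $y\in K_m$, the map $\Phi_{m,y}$ has Lipschitz constant at
most $\frac12\theta^{2n}$ and takes values in $B(y,\theta^{m+n})$.
\end{prop}

\begin{proof}
Assume $n\geq1$, and write $G_i=G_i(y)$. By (\ref{EqGreen}), the partial derivative of $\Phi_{m,y}$ with
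respect to $w_i$ is
$$
G_{i+1}\,(df_{w_i}-df_{f^i(y)})\ \text{ if }|i|<n,\qquad -G_n\ \text{ if }i=n,\qquad
G_{1-n}\,df_{w_{-n}}\ \text{ if }i=-n.
$$
By (K3), $\|G_i\|\leq\theta^{-n}e^{-\chi|i|}$. So by (K1) and (\ref{EqConstants}), the sum of the norms of the
partial derivatives is at most
$$
\const\cdot\,\theta^{-n}\bigl(\theta^{\beta(m-n)}+e^{-\chi n}\bigr)\leq\const\cdot\,\theta^{4n},
$$
with constants depending only on $\mathfrak C$ and $\chi$. For large $m$ this is at most
$\frac12\theta^{2n}$. The domain is convex, so the first claim follows. The second claim holds because the
domain is a ball of radius $2\theta^{m-n}$ whose centre is mapped to $y$.
\end{proof}

\part{Symbolic dynamics}

\section{Chains and exact shadowing}

\df{Cells} For $x\in\Lambda$ and $m\geq0$, let
$$
\cQ_m(x):=\{y\in\Lambda:\ f^i(y)\in\cP_{m-|i|}(f^i(x))\text{ for all }|i|\leq m\}.
$$
These sets form a finite Borel partition $\cQ_m$ of $\Lambda$. Since the grids are nested, for $m\geq1$
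\begin{equation}\label{EqNested}
y\in\cQ_m(x)\ \Longrightarrow\ f^j(y)\in\cQ_{m-1}(f^j(x))\quad\text{for }j=-1,0,1.
\end{equation}
In particular, $\cQ_m$ refines $\cQ_{m-1}$.

\df{Letters} A {\em letter} of {\em level} $m$ is a pair $(m,Q)$ with $m\geq m_*$, $Q\in\cQ_m$ and
$Q\cap K_m\neq\emptyset$. For each letter we fix a point of $Q\cap K_m$, called its {\em witness}.

\df{Chains} A {\em chain} is a sequence $\un a$ of letters $a_k=(m_k,Q_k)$, $k\in\Z$, such that
$$
|m_{k+1}-m_k|\leq1\quad\text{and}\quad f(Q_k)\cap Q_{k+1}\neq\emptyset\qquad\text{for all }k.
$$
It {\em shadows} $x\in\Lambda$ if $f^k(x)\in Q_k$ for all $k$. It is {\em closable} if for every $N$ it agrees
on $[-N,N]$ with a periodic chain.

\begin{thm}\label{ThmShadow}
Every closable chain shadows exactly one point. If two closable chains agree on $[-N,N]$, then the points
they shadow are at distance at most $\theta^N\diam\Lambda$.
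\end{thm}

\begin{proof}
Let $\un a$ be any chain. Let $y_k$ be the witness of $a_k$, and put $n_k:=n(m_k)$,
$P_k:=\cP_{m_k}(y_k)$ and $B_k:=B(y_k,\theta^{m_k+n_k})$. The cube $P_k$ contains $Q_k$. It contains $B_k$ by
(K2), and it lies in a regular ball by (K1).

\stp{Step 1: The cubes are consistent} We claim that
\begin{equation}\label{EqConsistent}
P_{k+i}\subset\cP_{m_k-|i|}(f^i(y_k))\qquad\text{for }|i|\leq m_k.
\end{equation}
Since $m_{k+i}\geq m_k-|i|$ and the grids are nested, it suffices to show that these two cubes meet.
We prove the stronger statement $Q_{k+i}\subset\cQ_{m_k-|i|}(f^i(y_k))$. It holds for $i=0$. Suppose it holds
for some $0\leq i<m_k$, and take $u\in Q_{k+i}$ with $f(u)\in Q_{k+i+1}$. By (\ref{EqNested}),
$f(u)\in\cQ_{m_k-i-1}(f^{i+1}(y_k))$. So this cell meets $Q_{k+i+1}$, and therefore contains it.
Negative $i$ are treated in the same way.

\stp{Step 2: A contraction} For $z=(z_k)\in\prod_{k\in\Z}P_k$, let
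$$
\Phi(z)_k:=\Phi_{m_k,y_k}\bigl((z_{k+i})_{|i|\leq n_k}\bigr).
$$
This is defined, because (\ref{EqConsistent}) gives $|z_{k+i}-f^i(y_k)|\leq2\theta^{m_k-n_k}$ for
$|i|\leq n_k$. By Proposition \ref{PropLip}, $\Phi$ is $\frac12$--Lipschitz and maps $\prod P_k$ into its
complete subset $\prod B_k$. So $\Phi$ has a unique fixed point $z(\un a)$, which lies in $\prod B_k$.

Every $f$--orbit in $\prod P_k$ is fixed by $\Phi$. Hence $z(\un a)_0$ is the only point that $\un a$ can shadow.

\stp{Step 3: Dependence on the chain} Suppose $\un b$ is a chain which agrees with $\un a$ on $[-N,N]$. Let
$\delta_k:=|z(\un a)_k-z(\un b)_k|$ and $S:=\sup_k\theta^{|k|}\delta_k<\infty$. For $|k|\leq N$, the two
contractions have the same $k$-th component, so by Proposition \ref{PropLip}
$$
\theta^{|k|}\delta_k\leq\tfrac12\,\theta^{|k|+n_k}\max_{|i|\leq n_k}\delta_{k+i}\leq\tfrac12S.
$$
For $|k|>N$ we have $\theta^{|k|}\delta_k\leq\theta^N\diam\Lambda$. Hence $S\leq\theta^N\diam\Lambda$, that is,
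\begin{equation}\label{EqHolder}
|z(\un a)_k-z(\un b)_k|\leq\theta^{N-|k|}\diam\Lambda\qquad\text{for all }k.
\end{equation}

\stp{Step 4: If $\un a$ is periodic, then $z(\un a)$ is an orbit} Let $p$ be a period, and let $E$ be the finite
dimensional space of $p$--periodic sequences in $\R^D$. The map $\Phi$ commutes with the shift by $p$, so
$z(\un a)\in E$. On $E\cap\prod P_k$, which has non-empty interior in $E$, we can write
$\Phi=\Id-\Gamma\circ F$, where
$$
F(z)_k:=z_k-f(z_{k-1}),\qquad(\Gamma e)_k:=\sum_{i=1-n_k}^{n_k}G_i(y_k)\,e_{k+i}.
$$
Here $\Gamma:E\to E$ is linear. At an interior point, $\|\Id-\Gamma\circ dF\|\leq\frac12$, so $\Gamma\circ dF$
is invertible. Thus $\Gamma$ is onto, and since $\dim E<\infty$ it is injective. The fixed point equation
$\Gamma F(z(\un a))=0$ therefore gives $F(z(\un a))=0$.

\stp{Step 5: Conclusion} Let $\un a$ be closable and $z:=z(\un a)$. By (\ref{EqHolder}), $z$ is a
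coordinatewise limit of fixed points $z(\un b)$ of periodic chains. As $f$ is continuous on each $B_k$,
Step 4 gives $f(z_k)=z_{k+1}$ for all $k$. By (\ref{EqConsistent}),
$$
f^i(z_k)=z_{k+i}\in\cP_{m_k-|i|}(f^i(y_k))\qquad\text{for }|i|\leq m_k.
$$
This says that $z_k\in\cQ_{m_k}(y_k)=Q_k$. So $\un a$ shadows $z_0$. The last claim of the theorem is
(\ref{EqHolder}) with $k=0$.
\end{proof}

\section{The Markov graph and symbolic dynamics}

A point is usually shadowed by many chains. We select one of them, and show that the selection is
governed by a graph.

\subsection*{Step 1: The lowest chain}
Let $U_m$ be the union of the cells $Q$ such that $(m,Q)$ is a letter; it is empty for $m<m_*$. Since the
partitions are nested,
\begin{equation}\label{EqDecide}
\text{if $j\leq m$, then a cell of $\cQ_m$ which meets $U_j$ is contained in $U_j$.}
\end{equation}

\df{Height functions} A sequence of integers is {\em slow} if consecutive terms differ by at most one. A
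{\em height function} of $x\in\Lambda$ is a slow sequence $(m_k)_{k\in\Z}$ with $f^k(x)\in U_{m_k}$ for all $k$.
Let $Y$ be the $f$--invariant set of points which have a height function.

\medskip
By Lemma \ref{LemBlocks}, for a.e.\ $x$ the sequence $m+|k|$ is a height function when $m$ is large. So $Y$ has
full measure.

For $x\in Y$, let $\ell(x)$ be the least value at $k=0$ of a height function of $x$. Then
$(\ell(f^k(x)))_{k\in\Z}$ is the pointwise minimum of all height functions of $x$. A pointwise minimum of slow
sequences is slow, so it is itself a height function. Put
$$
a(x):=\bigl(\ell(x),\cQ_{\ell(x)}(x)\bigr).
$$
The sequence $(a(f^k(x)))_{k\in\Z}$ is a chain which shadows $x$. We call it the {\em lowest chain} of $x$.

By K\"onig's lemma, $x$ has a height function with $m_0=j$ if and only if, for every $N$, it has one
defined on $[-N,N]$ with $m_0=j$. Hence $Y$ and $a(\cdot)$ are Borel.

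\subsection*{Step 2: Tight words}
A {\em word} is a sequence of letters $(m_k,Q_k)_{k\in I}$ indexed by a finite interval $I\subset\Z$.

\df{Tight words} The word is {\em tight} if there is no slow sequence $(j_k)_{k\in I}$ such that
$j_k<m_k$ and $Q_k\subset U_{j_k}$ for all $k\in I$.

\medskip
Tightness depends only on the word, and a word with a tight subword is tight.

Let $x\in Y$. For some $\rho\geq0$, the restriction of the lowest chain of $x$ to $[-\rho,\rho]$ is tight.
Otherwise, since each $j_k$ has finitely many possible values, K\"onig's lemma would give a height
function of $x$ strictly below the lowest one. Let $\rho(x)$ be the least such $\rho$, and define the word
$$
v(x):=\bigl(a(f^k(x))\bigr)_{|k|\leq\rho(x)}.
$$
We call $\rho(x)$ its {\em radius} and $a(x)$ its {\em central letter}. The intervals of radius $\rho+1$ about
$\pm1$ contain $[-\rho,\rho]$, so
\begin{equation}\label{EqRadius}
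|\rho(f(x))-\rho(x)|\leq1.
\end{equation}

\subsection*{Step 3: The graph}
The Borel map $v(\cdot)$ has countably many values. Let $Y^\#$ be the set of $x\in Y$ such that each value of the
sequence $v(f^k(x))$ is taken for infinitely many $k>0$ and infinitely many $k<0$. This set is invariant, and
it has full measure by Poincar\'e recurrence.

\df{The graph $\cG$} The vertices are the words $v(x)$, and the edges are the pairs $v(x)\to v(f(x))$, where $x$
ranges over $Y^\#$. Let $\Sigma$ be the associated topological Markov shift.

\medskip
Given $\un v\in\Sigma$, let $a_k=(m_k,Q_k)$ be the central letter of $v_k$ and $\rho_k$ its radius. We index the
word $v_k$ by the interval $I_k:=[k-\rho_k,k+\rho_k]$.

\begin{lem}\label{LemGraph}
Every vertex of $\cG$ has finite ingoing and outgoing degree. For every $\un v\in\Sigma$, the sequence $\un a$ of
central letters is a closable chain, and $v_k$ is the restriction of $\un a$ to $I_k$.
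\end{lem}

\begin{proof}
If a vertex has radius $\rho$ and a central letter of level $m$, then by (\ref{EqRadius}) its neighbours have
radius at most $\rho+1$, and their letters have levels at most $m+\rho+2$. There are finitely many such words.

Two consecutive central letters have the form $a(x),a(f(x))$, so $\un a$ is a chain. By the definition of
$Y^\#$, every edge lies on a cycle. So there is a path from $v_N$ back to $v_{-N}$, and $\un v$ agrees on
$[-N,N]$ with a periodic path. Hence $\un a$ is closable.

The words $v_j$ and $v_{j+1}$ are restrictions of one lowest chain, so they agree on $I_j\cap I_{j+1}$. By
(\ref{EqRadius}), both endpoints of $I_j$ are non-decreasing in $j$. Thus, if $i\in I_k$, then $i\in I_j$ for
all $j$ between $k$ and $i$. So $v_k$ and $v_i$ have the same letter at position $i$, namely $a_i$.
\end{proof}

\subsection*{Step 4: Coding the Poincar\'e map}
Define $\pi:\Sigma\to\Lambda$ by letting $\pi(\un v)$ be the point shadowed by the chain of central letters of
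$\un v$.

\begin{thm}\label{ThmMap}
The map $\pi$ has the following properties.
\begin{enumerate}[$(1)$]
\item $\pi$ is H\"older continuous, and $\pi\circ\sigma=f\circ\pi$.
\item $\pi[\Sigma^\#]\supset Y^\#$.
\item If $\un v\in\Sigma^\#$ and $z=\pi(\un v)$, then $z\in Y$ and $v_k=v(f^k(z))$ for all $k$. In particular,
$\pi$ is injective on $\Sigma^\#$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Theorem \ref{ThmShadow}. If $x\in Y^\#$, then $(v(f^k(x)))_{k\in\Z}$ belongs to
$\Sigma^\#$ and its central letters shadow $x$. This proves (2).

We prove (3). Since $f^k(z)\in Q_k$ for all $k$, the sequence $(m_k)$ is a height function of $z$. So
$z\in Y$, and $\ell_k:=\ell(f^k(z))\leq m_k$. By (\ref{EqDecide}),
\begin{equation}\label{EqInside}
Q_k\subset U_{\ell_k}\qquad\text{for all }k.
\end{equation}
We claim that $Z:=\{k:\ell_k=m_k\}$ is all of $\Z$.

The word $v_k=\un a|_{I_k}$ is tight, so by (\ref{EqInside}) the set $Z$ meets every $I_k$. Since
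$\un v\in\Sigma^\#$, the radii $\rho_k$ are bounded along a sequence $k\to+\infty$ and along a sequence
$k\to-\infty$. So $Z$ is unbounded above and below. It remains to show that $[p,q]\subset Z$ whenever $p<q$
are consecutive elements of $Z$.

For $p\leq k\leq q$, the interval $I_k$ contains $k$ and meets $Z$, so it contains $p$ or $q$. Let $k$ be the
largest index in $[p,q-1]$ with $p\in I_k$. Then $q\in I_{k+1}$, and so $[p,q]\subset I_k\cup I_{k+1}$.
Since $v_k\to v_{k+1}$ is an edge, there is $x\in Y^\#$ with $v(f^k(x))=v_k$ and $v(f^{k+1}(x))=v_{k+1}$.
The lowest chain of $x$ then agrees with $\un a$ on $[p,q]$. Define
$$
j_i:=\begin{cases}\ell_i&i\in[p,q],\\ \ell(f^i(x))&i\notin[p,q].\end{cases}
$$
This sequence is slow, because $\ell_i=m_i=\ell(f^i(x))$ at $i=p$ and $i=q$. For $i\in[p,q]$ we have
$f^i(x)\in Q_i\subset U_{j_i}$ by (\ref{EqInside}). So $(j_i)$ is a height function of $x$. By minimality,
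$\ell_i\geq\ell(f^i(x))=m_i$ on $[p,q]$, and the claim follows.

Thus $\un a$ is the lowest chain of $z$. The vertex $v_k=\un a|_{I_k}$ is tight, and none of its shorter
central subwords is tight. Therefore $v_k=v(f^k(z))$.
\end{proof}

\subsection*{Step 5: Coding the flow}
Define
$$
r:=R\circ\pi,\qquad\pi_r:\Sigma_r\to M,\quad\pi_r(\un v,t):=\vf^t(\pi(\un v)).
$$
We use the following general fact, proved in the appendix.

\begin{lem}\label{LemBW}
Let $\pi:\Sigma\to M$ and $r:\Sigma\to[t_0,1]$ be H\"older continuous, with
$\vf^{r(\un v)}(\pi(\un v))=\pi(\sigma\un v)$. Then $(\un v,t)\mapsto\vf^t(\pi(\un v))$ is H\"older continuous on
$\Sigma_r$ for the Bowen--Walters metric.
\end{lem}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We have $t_0\leq r\leq1$. If $v_0=w_0$, then $\pi(\un v)$ and $\pi(\un w)$ lie in the cell of one letter, hence
in one regular ball. So $|r(\un v)-r(\un w)|\leq\mathfrak C|\pi(\un v)-\pi(\un w)|$. If $v_0\neq w_0$, then
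$d(\un v,\un w)=1$. This proves (1).

The identity $\pi\circ\sigma=f\circ\pi$ reads $\vf^{r(\un v)}(\pi(\un v))=\pi(\sigma\un v)$. It gives (3),
and (2) follows from Lemma \ref{LemBW}.

By Theorem \ref{ThmMap}(2), $\pi_r[\Sigma_r^\#]$ contains $\{\vf^t(x):x\in Y^\#,\ 0\leq t<R(x)\}$, which has
full $\mu$--measure. This is (4). Each point of $M$ has a unique expression $\vf^t(x)$ with $x\in\Lambda$ and
$0\leq t<R(x)$, so (5) follows from Theorem \ref{ThmMap}(3). Finally, (6) is part of Lemma \ref{LemGraph}.
\end{proof}

\part{An application}

\section{Counting closed orbits}

The next theorem is \cite[Theorem 8.1]{LS}. We follow the counting strategy used there, but ergodicity
turns out to be enough, so the mixing and non-mixing cases need not be separated.

\begin{thm}\label{ThmCount}
Let $\vf$ be a $C^{1+\beta}$ flow with positive speed and topological entropy $h>0$ on a closed three dimensional
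manifold. If $\vf$ has a measure of maximal entropy, then $\liminf_{T\to\infty}Te^{-hT}\Per(T)>0$.
\end{thm}

Theorem \ref{ThmOrbits} follows. Indeed, a $C^\infty$ map of a closed manifold has a measure of maximal
entropy \cite{New}, and averaging such a measure for $\vf^1$ over $0\leq t\leq1$ gives one for $\vf$.

We need one result on Markov shifts, which is also used in \cite{LS}. Write $\psi_k$ for the $k$-th Birkhoff sum of
a function $\psi$, and $[v_0,\ldots,v_k]$ for a cylinder.

\df{Gibbs bound} {\em Let $\psi$ be a bounded H\"older function on a topologically transitive topological Markov
shift. Suppose that the supremum of $h_\eta(\sigma)+\int\psi\,d\eta$ over invariant probability measures $\eta$ is
zero, and is attained at $\wh\nu$. Then for each vertex $v$ there is $C_v$ such that
$\wh\nu[v_0,\ldots,v_k]\leq C_v\,e^{\psi_k(\un v)}$ for every path $\un v$ with $v_0=v_k=v$.}

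\medskip
This comes from the description of equilibrium measures by Buzzi and Sarig \cite{BS}. See
\cite[\S\S3.1--3.2]{S11} for the passage to two-sided shifts.

\begin{proof}[Proof of Theorem \ref{ThmCount}]
Take an ergodic measure of maximal entropy $\mu$, and carry out the construction of Part 2 for it. Let $\wh\nu$ be the
image of $\nu/\nu(\Lambda)$ under $x\mapsto(v(f^k(x)))_{k\in\Z}$. It is ergodic, so it is carried by the paths of one
strongly connected component of $\cG$.

Every $\sigma$--invariant probability measure $\eta$ is carried by $\Sigma^\#$. So $\pi_r$ is an isomorphism from
its suspension to a $\vf$--invariant measure. By Abramov's formula, $h_\eta(\sigma)\leq h\int r\,d\eta$, with
equality for $\wh\nu$. Thus the Gibbs bound applies with $\psi=-hr$.

Choose a vertex $v$ such that $A:=\{x\in Y^\#:v(x)=v\}$ has positive measure, and let $A':=\vf^{[0,t_0)}(A)$. By
ergodicity there is $L\geq1$ with $\mu(\vf^{[0,L)}(A))>1-\frac12\mu(A')$. Let $T>L$. By invariance, $\vf^T$ sends at least
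half of $A'$, in measure, into $\vf^{[0,L)}(A)$. Hence
$$
\nu\{x\in A:\ f^k(x)\in A\text{ and }|R_k(x)-T|\leq L\text{ for some }k\geq1\}\geq\tfrac12\nu(A).
$$
Each such pair $(x,k)$ determines a loop $(v(x),\ldots,v(f^k(x)))$ at $v$, whose cylinder has measure at most
$\const\cdot\,e^{-hT}$. So there are at least $\const\cdot\,e^{hT}$ such loops.

Repeating a loop periodically gives a pair $(\un w,k)$ with $\sigma^k\un w=\un w$. As $r$ is H\"older,
$|r_k(\un w)-T|\leq L'$ for a constant $L'$ independent of $T$. The point $\pi(\un w)$ lies on a closed orbit, and
$r_k(\un w)$ is a multiple of its least period $\lambda$. In particular $\lambda\leq T+L'$.

Given the closed orbit, there are at most $\lambda/t_0$ choices for $\pi(\un w)$. Each determines $\un w$, by
injectivity on $\Sigma^\#$, and leaves at most $1+2L'/\lambda$ choices for $k$. So the orbit arises from at most
$(T+3L')/t_0$ loops. We conclude that $\Per(T+L')\geq\const\cdot\,e^{hT}/T$.
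\end{proof}

\section*{Appendix A: Routine proofs}

\subsection*{Proof of Lemma \ref{LemSection}}
Call a {\em tile} the image of a $C^{1+\beta}$ embedding $B(0,4)\to M$ transverse to $X$, and call the image of
$B(0,1)$ its {\em core}. By compactness there are $0<\delta<\frac14$, finitely many smooth open discs $\Delta_j$
transverse to $X$, and compact sets $\Delta_j'\subset\Delta_j$, such that $(u,t)\mapsto\vf^t(u)$ is injective on each
$\Delta_j\times(-\delta,\delta)$ and the sets $\vf^{(-1/4,1/4)}(\Delta_j')$ cover $M$.

We choose disjoint tiles by induction on $j$. Let $F$ be the union of the tiles chosen before stage $j$. It is
compact, and each orbit meets it at a discrete set of times. So for each $p\in\Delta_j'$ there is a non-degenerate
compact interval $J_p\subset(-\delta,\delta)$ with $\vf^{J_p}(p)\cap F=\emptyset$. Choose a tile
$S_p\subset\Delta_j$ centred at $p$, so small that $\vf^{J_p}(S_p)\cap F=\emptyset$. The cores of finitely many
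$S_p$ cover $\Delta_j'$. For these $p$, pick distinct times $t_p\in J_p$ and add the tiles $\vf^{t_p}(S_p)$. They
are disjoint from $F$ and from one another.

At the end, every point of $M$ reaches a core at some time $|t|<\frac12$. Parametrize the tiles by the cubes
$B(c_1,4),B(c_2,4),\ldots$ to obtain the embedding. \hfill$\Box$

\subsection*{Proof of Lemma \ref{LemRegular}}
The set of $(x,t)\in\Lambda\times[0,1]$ with $\vf^t(x)\in\Lambda$ is compact, and $\Lambda$ lies in the interior of
$\wt\Lambda$. By transversality and the implicit function theorem, there are $\eta>0$ and $C>1$ such that every such
pair has a {\em continuation\/:} a $C^{1+\beta}$ function $\tau$ on $B(x,\eta)$ with $\tau(x)=t$ and
$g(u):=\vf^{\tau(u)}(u)\in\wt\Lambda$, for which $\|d\tau\|$, $\|dg\|$, $\|(dg)^{-1}\|$ and the $\beta$--H\"older
constant of $dg$ are at most $C$. Let $\mathfrak C:=\max\{1/\eta,3C/t_0\}$. Over a distance $\delta/\mathfrak C$, a
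continuation changes $\tau$ by at most $t_0/3$ and $g$ by at most $\delta$.

Let $x$ be as in the lemma, and $u\in B(x,\delta/\mathfrak C)$. Then $u\in\Lambda$, since
$\dist(x,\partial\Lambda)>\delta$. Let $\tau,g$ be the continuation of $(x,R(x))$. The point $g(u)$ is within
$\delta$ of $f(x)$, so it lies in $\Lambda$. Hence $R(u)\leq\tau(u)\leq R(x)+t_0/3$.

Next, evaluate the continuation of $(u,R(u))$ at $x$. This gives a point of $\wt\Lambda\cap\vf^{(0,2]}(x)$ within
$\delta$ of $f(u)\in\Lambda$. By hypothesis it lies in $\Lambda$. Hence $R(x)\leq R(u)+t_0/3$.

So $R(u)$ and $\tau(u)$ are times at which the orbit of $u$ visits $\wt\Lambda$, and they differ by less than $t_0$.
They are therefore equal. Thus $R=\tau$ and $f=g$ on $B(x,\delta/\mathfrak C)$. \hfill$\Box$

\subsection*{Proof of Lemma \ref{LemBW}}
We first recall the metric. Identify $\Sigma_r$ with $\Sigma_1=\Sigma\times[0,1)$ by
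$(\un v,t)\mapsto(\un v,t/r(\un v))$. A {\em horizontal step} from $(\un v,s)$ to $(\un w,s)$ has length
$(1-s)\,d(\un v,\un w)+s\,d(\sigma\un v,\sigma\un w)$. A {\em vertical step} from $\xi$ to $\sigma_1^t(\xi)$ has length
$|t|$. The Bowen--Walters distance between two points is the infimum of the total lengths of the finite sequences of
steps which join them.

View $\Sigma_1$ as the quotient of $\Sigma\times\R$ by $(\un v,s+1)\sim(\sigma\un v,s)$. The map in the lemma lifts to
$F:\Sigma\times\R\to M$, with $F(\un v,s)=\vf^{s\,r(\un v)}(\pi(\un v))$ for $0\leq s\leq1$. This lift is uniformly
Lipschitz in $s\in\R$. For $0\leq s\leq1$ it is uniformly $\alpha$--H\"older in $\un v$, for some $0<\alpha\leq1$.

Take a sequence of steps of total length $L<1$ starting at $(\un v,s)\in\Sigma_1$, and lift it to $\Sigma\times\R$. The
second coordinate stays in $(-1,2)$. Since $\sigma^{\pm1}$ is $e$--Lipschitz, a lifted horizontal step moves the first
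coordinate by at most $e^2$ times its length. So the endpoint $(\un w,s')$ of the lift satisfies
$d(\un v,\un w)\leq e^2L$ and $|s-s'|\leq L$. Passing through $(\un w,s)$, we get
$\dist_M(F(\un v,s),F(\un w,s'))\leq\const\cdot\,L^\alpha$. For $L\geq1$ the same bound holds because $M$ has finite
diameter. \hfill$\Box$

\end{document}
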